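# Sharp pseudolocality for the $G_2$-Laplacian flow, and its failure without a torsion hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Yan proved pseudolocality for the $G_2$-Laplacian flow on a compact manifold whose torsion is uniformly bounded on all of space-time. We prove a local theorem which assumes a torsion bound at the initial time, an entropy bound at one scale, and afterwards only $|T|^2\le K/t$ on a ball, with $K$ arbitrary. The curvature estimate improves from the rate $t^{-1}$ to the optimal rate $t^{-1/2}$. We also show that the remaining hypothesis at positive times cannot be dropped: the direct analogue of Perelman's pseudolocality theorem is false for the Laplacian flow, even on a closed manifold.

## 1. Introduction

A *Laplacian flow* is a smooth family of closed $G_2$-structures on a 7-manifold with $\partial_t\varphi=\Delta_\varphi\varphi$ [Br, BX]. Write $g(t)$ for the metric, $d_t$ and $B_t$ for its distance and balls, and $T$ for the torsion tensor. The scalar curvature is $R=-|T|^2$. The local entropy [Pe, Wa] of an open set $\Omega$ is
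$$\mu(\Omega,g,\sigma)=\inf_u\int\big(\sigma(4|\nabla u|^2+Ru^2)-u^2\log u^2\big)-c_\sigma,\qquad c_\sigma=\tfrac72\log(4\pi\sigma)+7,$$
where $u\in W^{1,2}_0(\Omega)$ and $\int u^2=1$.

### Known results

To my knowledge, the best previous pseudolocality theorem for this flow is the following.

**Theorem (He–Yan [HY1]).** *For $\alpha\in(0,1]$ there is $\delta>0$ with the following property. Let $\varphi(t)$, $0\le t\le S$, be a Laplacian flow on a compact manifold $M$. Suppose $|T|^2\le\delta/S$ on $M\times[0,S]$, and $\mu(B_0(x,\sqrt t/\delta),g(0),t)\ge-\delta$ for all $t\in(0,S]$. Then on $B_t(x,\sqrt t/\alpha)$ we have $|\mathrm{Rm}|\le\alpha/t$ and $\mathrm{inj}\ge\sqrt t/\alpha$, and balls of radius at most $\sqrt t/\alpha$ have at least $1-\alpha$ times the Euclidean volume.*

The backward and two-sided theorems of [HY2] also assume a torsion bound on all of space-time. For Ricci flow no hypothesis at positive times is needed [Pe, Wa, HP]. Li and Li [LL] prove smoothing and stability for Laplacian flows that start $C^0$-close to a fixed compact torsion-free structure.

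### New results

**Theorem A.** *For every $K\ge1$ and $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $\varphi(t)$, $0\le t\le S\le r^2$, be a Laplacian flow on a manifold $M$, not necessarily complete. Suppose the balls $B_t(x,r/\delta)$, $0\le t\le S$, lie in a compact set, and:*

1. *$|T|\le\delta/r$ on $B_0(x,r/\delta)$ at time $0$;*
2. *$\mu(B_0(x,r/\delta),g(0),r^2)\ge-\delta$;*
3. *$t|T|^2\le K$ on $B_t(x,r/\delta)$ for $0<t\le S$.*

*Then for $0<t\le S$ and $y\in B_t(x,r/\varepsilon)$, we have at $(y,t)$*
$$|T|\le\frac{\varepsilon}{r},\qquad |\mathrm{Rm}|\le\frac{\varepsilon}{r\sqrt t},\qquad |\varphi(t)-\varphi(0)|_{g(0)}\le\frac{\varepsilon\sqrt t}{r},\qquad \mathrm{inj}\ge\frac{\sqrt t}{\varepsilon}.$$
*Moreover, for $\rho\le r/\varepsilon$ the ball $B_t(y,\rho)$ has at least $1-\varepsilon$ times the Euclidean volume.*

Taking $r=\sqrt S$ and $K=1$ recovers the theorem of He and Yan, with $\delta^2$ as their constant. In Theorem A all hypotheses are local, and the uniform torsion bound is a conclusion. The curvature bound is integrable in time, and its exponent $1/2$ is optimal (Proposition 7.1).

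Any estimate $|\mathrm{Rm}|\le C/t$ implies a bound of the form (3) where it holds. The next theorem shows that (3) does not follow from local assumptions on the initial data.

**Theorem B.** *There are a closed 7-manifold $M$, Laplacian flows $\varphi_i(t)$ on $M\times[0,1]$, points $x_i$ and times $t_i\to0$ such that $(M,\varphi_i(0),x_i)$ converges to flat $\mathbb R^7$ in the pointed $C^\infty$ sense, but*
$$t_i\,|T|^2(x_i,t_i)\to\infty .$$

Thus the analogues of Theorems 10.1 and 10.3 of [Pe] are false for the Laplacian flow, and $\delta$ in Theorem A must depend on $K$. However, if (1) and (2) hold at every point, then (3) is unnecessary. We then get a lower bound for the existence time that involves no bound on $\mathrm{Rm}$ or $\mathrm{Ric}$.

**Corollary C.** *For $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. If a closed $G_2$-structure on a closed manifold satisfies (1) and (2) at every point $x$, then its Laplacian flow exists on $[0,r^2]$ and satisfies the conclusions of Theorem A everywhere.*

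### Method

The entropy formulas of Perelman [Pe], Chen [Ch] and Ni [Ni] are localized by a killing potential (§3). The divergence structure of the Ricci tensor of a closed $G_2$-structure makes the same argument work on a fixed time slice. A blow-up in the style of Anderson [An] then gives an $\varepsilon$-regularity theorem for a single closed $G_2$-structure (§4). This is the source of the rate $t^{-1/2}$.

The counterexample is a fast travelling front. It uses the cohomogeneity-one twistor ansatz (compare [Ba, HN]), and was suggested by Ball's two-ended steady solitons [Ba].

## 2. Preliminaries

The letter $C$ denotes universal constants. We write $\mathbb B_r$ for a Euclidean ball, $g_E$ for the Euclidean metric, and $\square=\partial_t-\Delta$. To apply a statement "at scale $r$" means to apply it after a parabolic rescaling that makes $r$ equal to $1$.

**Closed $G_2$-structures.** We use the following facts from [LW, §§2–5]. The torsion is a 2-form with $T^{jl}\varphi_{jlk}=0$, and
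$$|\nabla\varphi|\le C|T|,\qquad R_{ik}=\varphi_k{}^{jl}\nabla_jT_{li}-T_i{}^jT_{jk},\qquad |\nabla T|+|T|^2\le C|\mathrm{Rm}|.$$
Set $A_{jik}=\varphi_{kj}{}^lT_{li}$. Then
$$R_{ik}=\nabla^jA_{jik}+B_{ik},\quad A_{jik}=-A_{kij},\quad g^{ji}A_{jik}=0,\quad |A|^2+|B|\le C|T|^2. \tag{2.1}$$
Along the flow,
$$\partial_tg=-2\mathrm{Ric}+E,\qquad |E|\le C|T|^2,\qquad |\partial_t\varphi|+|\partial_tg|\le C|\mathrm{Rm}|, \tag{2.2}$$
$$\partial_tT=\Delta T+(\mathrm{Rm}+\nabla T+T*T)*T,\qquad \square|T|^2\le C|\mathrm{Rm}||T|^2. \tag{2.3}$$
The contractions in (2.3) may involve $\varphi$ and its Hodge dual.

Local Shi estimates hold: a bound on $|\mathrm{Rm}|$ in a backward parabolic cylinder bounds all derivatives of $\mathrm{Rm}$ and $T$ in a smaller one, in a scale-invariant way. On a closed manifold the flow continues as long as $|\mathrm{Rm}|$ stays bounded.

**Distances.** Let $B_t(x,L)$ be relatively compact, with $|T|\le\delta$ on it, and put $d=d_t(x,\cdot)$. The proof of [Pe, Lemma 8.3], with the extra term $E$, gives:

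- **(D1)** If $|\mathrm{Rm}|\le\ell^{-2}$ on $B_t(x,\ell)$, then $\square d\ge-C/\ell-C\delta^2L$ where $\ell< d<L$, in the barrier and distribution senses.
- **(D2)** If $|\mathrm{Rm}|\le\ell^{-2}$ on $B_t(x,L)$, then $\partial_td\ge-C/\ell-C\delta^2L$ on this ball.

**The log-Sobolev defect.** Let $D(\Omega,g,\sigma)$ be the least $D\ge0$ such that
$$\int u^2\log u^2\le4\sigma\int|\nabla u|^2-c_\sigma+D\qquad\text{for all }u\in W_0^{1,2}(\Omega),\ \int u^2=1 .$$
Since $R=-|T|^2$, the bound $\mu\ge-\delta$ implies $D\le\delta$. Conversely, $\mu\ge-D-\sigma\sup_\Omega|T|^2$.

If $\Omega$ lies in a chart with $|g-g_E|\le\varepsilon$, with $\varepsilon$ small, then
$$D(\Omega,g,\sigma)\le C\varepsilon\qquad\text{for every }\sigma>0. \tag{2.4}$$
Indeed, the Euclidean isoperimetric inequality holds in $\Omega$ up to a factor $1+C\varepsilon$. So (2.4) follows from symmetrization and the Euclidean log-Sobolev inequality.

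## 3. A local entropy inequality

**Lemma 3.1.** *There are $\eta_0,C_1,C_2>0$ with the following property. Let $0<a\le\frac12$ and $0<\eta\le\eta_0$. Let $\varphi(t)$, $0\le t\le a$, be either a Laplacian flow (the flow case) or a fixed closed $G_2$-structure (the static case). Let $h:M\times[0,a]\to[0,1]$ be continuous, compactly supported, and locally Lipschitz for $t>0$, with*
$$|\nabla h|\le\eta,\qquad |T|\le\eta\ \text{ on }\{h>0\}.$$
*In the flow case assume $\square h\le\eta^2$ weakly. In the static case assume $h$ is independent of $t$.*

*Let $\Omega\supset\{h(\cdot,0)>0\}$ and $\Omega'\subset\{h(\cdot,a)=1\}$ be open, and suppose $D_0:=D(\Omega,g(0),1)\le1$. Then*
$$D(\Omega',g(a),1-a+C_1\eta)\le D_0+C_2\eta .$$

*Proof.* **Setup.** Embed a neighbourhood of the spatial support of $h$ in a closed manifold $N$, by doubling a compact domain. Extend the metrics smoothly to $N$, independently of $t$ in the static case. Extend $h$ by zero, and extend $A$ by multiplying it by a cutoff.

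Define $B$ on $N$ by the first equation of (2.1). Define $E$ by (2.2) in the flow case, and put $E=0$ in the static case. The algebraic identities for $A$ persist. Put $\bar R=R$ in the flow case and $\bar R=0$ in the static case.

Fix a large universal constant $\kappa$ and set
$$V=\kappa\eta^2(h+\theta)^{-2}.$$
Choose $\theta\in(0,1]$ so small that on all of $N\times[0,a]$
$$|E|+|R|+|A|^2+|B|\le CV/\kappa. \tag{3.1}$$
This is possible because on $\{h>0\}$ the left side is at most $C\eta^2$, while on $\{h=0\}$ we have $V=\kappa\eta^2\theta^{-2}$. No constant below depends on $\theta$ or on the extension.

Use the backward time $s=a-t$. Direct differentiation gives
$$|\nabla V|^2\le 4V^3/\kappa,\qquad\text{and in the flow case}\qquad(\partial_s+\Delta)V\le10V^2/\kappa. \tag{3.2}$$
The volume form satisfies $\partial_s\,d\mathrm{vol}=q\,d\mathrm{vol}$, where $q=\bar R-\frac12\operatorname{tr}E$ and $|q|\le V$. Consider positive solutions $w=e^{-f}$ of
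$$\partial_sw=\Delta w-(V+q)w. \tag{3.3}$$
Put
$$m=\int w,\qquad I=\int|\nabla f|^2w=\int(\Delta f)w,\qquad \mathcal F=I+\int(\bar R+V)w .$$
Then $m'=-\int Vw$ and $I\le\mathcal F\le I+2\int Vw$.

For $s<a$ the potential is locally Lipschitz, so $w\in C^{2,1}$ and $\nabla w\in W^{2,1}_{p,\mathrm{loc}}$ for all finite $p$. Also $w$ and $\nabla w$ are continuous up to $s=a$. This justifies the computations below. Initial data $u^2$ with $u$ smooth are treated as limits of $u^2+\epsilon$.

**Step 1.** We claim that, with $e=\bar R-\frac14\operatorname{tr}E$,
$$\mathcal F'\le-\int\Big(\tfrac27(\Delta f+e)^2+\tfrac12V^2\Big)w. \tag{3.4}$$

In the flow case put $G=\mathrm{Ric}+\nabla^2f$. Perelman's first variation formula [Pe, §1.1] gives
$$\mathcal F'=\int\Big(-2|G|^2+\langle E,G\rangle+2\langle\nabla f,\nabla V\rangle-V|\nabla f|^2-VR+(\partial_s+\Delta)V-V^2\Big)w .$$
We have
$$-2|G|^2+\langle E,G\rangle=-2|G-\tfrac14E|^2+\tfrac18|E|^2\le-\tfrac27(\Delta f+e)^2+\tfrac18|E|^2 .$$
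Also $2|\nabla f||\nabla V|\le V|\nabla f|^2+4V^2/\kappa$. So (3.1) and (3.2) give (3.4) for large $\kappa$.

In the static case Bochner's formula gives
$$\mathcal F'=\int\Big(-2|\nabla^2f|^2-2\mathrm{Ric}(\nabla f,\nabla f)+3\langle\nabla f,\nabla V\rangle-V|\nabla f|^2-V^2\Big)w .$$
Integrate (2.1) by parts. The terms $A_{jik}f_if_{jk}$ and $A_{jik}f_if_jf_k$ vanish by skew-symmetry. By the trace identity only the trace-free Hessian $\mathring\nabla^2f$ remains:
$$\int\mathrm{Ric}(\nabla f,\nabla f)w=\int\big(-A_{jik}(\mathring\nabla^2f)_{ij}f_k+B(\nabla f,\nabla f)\big)w .$$
Hence the first two terms of $\mathcal F'$ contribute at most
$$\int\Big(-\tfrac27(\Delta f)^2+(\tfrac12|A|^2+2|B|)|\nabla f|^2\Big)w .$$
Now use (3.1) and $3|\nabla f||\nabla V|\le\frac12V|\nabla f|^2+18V^2/\kappa$. This proves (3.4).

**Step 2: little mass is lost.** Let $z\ge0$ solve (3.3), with smooth initial data supported in $\Omega'$. We claim that
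$$\int_0^a\!\!\int Vz+\int(1-h^2)z\Big|_{s=a}\le C\eta\int z\Big|_{s=0}. \tag{3.5}$$
Normalize the initial mass to be $1$. The left side then equals $1-\int h^2z|_{s=a}$. Note that $Vh^2\le\kappa\eta^2$.

In the flow case $\square h^2\le2\eta^2$, so $\frac d{ds}\int h^2z\ge-C\eta^2$.

In the static case apply (3.4) to $z$. By Cauchy–Schwarz and $m\le1$,
$$\mathcal F'\le-\tfrac27I^2-\tfrac12\Big(\int Vz\Big)^2\le-\tfrac17\mathcal F^2 .$$
Thus $I\le7/s$, and
$$\frac d{ds}\int h^2z\ge-2\eta\int|\nabla z|-\kappa\eta^2\ge-C\eta s^{-1/2}.$$
Integration proves (3.5) in both cases.

**Step 3: the entropy.** Let $u\in C_c^\infty(\Omega')$ with $\int u^2=1$. Integrals involving $u$ are taken with respect to $g(a)$. Put
$$\Psi(y)=y\log(1+y),\qquad Z=1+\int\Psi(u^2).$$
Let $w$ and $z$ solve (3.3) with initial data $u^2$ and $\Psi(u^2)$. Since $\Psi$ is convex, $\Psi(0)=0$ and $V+q\ge0$, the function $\Psi(w)$ is a subsolution of (3.3). Therefore $w\log w\le\Psi(w)\le z$.

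Set $\tau=1-a+s\in[\frac12,1]$ and $\mathcal W=\tau\mathcal F-\int w\log w-c_\tau m$. We have
$$\frac d{ds}\int w\log w=-I-\int Vw\log w-\int(V+q)w .$$
By (3.4) and the inequality $-\frac{2\tau}7X^2\le-2X+\frac7{2\tau}$,
$$\tau\mathcal F'\le-2I+\frac{7m}{2\tau}+2\int Vw .$$
It follows that $\mathcal W'\le\int Vz+C\int Vw$. So (3.5) gives
$$\mathcal W(a)\le\mathcal W(0)+C\eta Z. \tag{3.6}$$

At $s=a$ put $v=h\sqrt w\in W_0^{1,2}(\Omega)$. By (3.5), $1-C\eta\le\int v^2\le1$. Moreover
$$4\int|\nabla v|^2\le(1+\eta)\mathcal F(a)+8\eta,\qquad w\log w\le v^2\log v^2+(1-h^2)(w+z).$$
The second inequality uses $-h^2\log h^2\le1-h^2$. Apply the log-Sobolev inequality of $\Omega$ to $v/\|v\|_2$, and use (3.5) again. This gives
$$\mathcal W(a)\ge-\eta\mathcal F(a)-D_0-C\eta Z .$$
Finally, $\mathcal F(a)\le\mathcal F(0)\le4\int|\nabla u|^2+C\eta^2$. Combining these inequalities with (3.6), we obtain
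$$\int u^2\log u^2\le4(1-a+\eta)\int|\nabla u|^2-c_{1-a}+D_0+C\eta\Big(1+\int\Psi(u^2)\Big). \tag{3.7}$$
By density, (3.7) holds for all normalized $u\in W^{1,2}_0(\Omega')$.

**Step 4: removing the last term.** Put $u_1=(|u|-1)_+$. The set $\{u_1>0\}$ has volume at most $1$. If $u_1\ne0$, apply (3.7) to $\hat u=u_1/\|u_1\|_2$. Since $\Psi(y)\le y\log y+1$, for small $\eta_0$ we can absorb the last term and get
$$\int\Psi(\hat u^2)\le C+C\int|\nabla\hat u|^2 .$$
Multiplying by $\|u_1\|_2^2\le1$ and using convexity gives $\int\Psi(u_1^2)\le C+C\int|\nabla u|^2$.

Pointwise, $\Psi(u^2)\le C(u^2+\Psi(u_1^2))$. Hence $Z\le C+C\int|\nabla u|^2$. Substituting this in (3.7) proves the lemma. ∎

**Corollary 3.2.** *Let $L$ be large and let $B(x,L)$ be a relatively compact ball of a closed $G_2$-structure. Suppose $|T|\le1/L$ on it and $D(B(x,L),g,1)\le1/L$. Then $D(B(x,L/2),g,\sigma)\le C/L$ for all $\sigma\in(0,1]$.*

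*Proof.* Put $\sigma_k=(3/4)^k$, $\eta_k=30\sigma_k^{1/4}/L$, $L_0=L$ and $L_{k+1}=L_k-\sqrt{\sigma_k}/\eta_k$. Since $\sum_k\sigma_k^{1/4}<15$, we have $L_k>L/2$ and $\sum_k\eta_k\le C/L$.

Apply the static case of Lemma 3.1 at scale $\sqrt{\sigma_k}$, with $\eta=\eta_k$. Take for $h$ the piecewise linear radial cutoff between the radii $L_{k+1}$ and $L_k$. Varying $a$ gives
$$D(B(x,L_{k+1}),g,\sigma)\le D(B(x,L_k),g,\sigma_k)+C_2\eta_k\qquad(\sigma_{k+1}\le\sigma\le\sigma_k).$$
The claim follows by induction on $k$. ∎

## 4. Regularity of a single closed $G_2$-structure

Call $(M,g,x)$ *$\varepsilon$-flat* if there is a $C^{1,1/2}$ chart $\mathbb B_{1/\varepsilon}\to M$, centred at $x$, in which $\|g-g_E\|_{C^{1/2}}\le\varepsilon$.

We use the following standard fact. It follows by solving the Dirichlet problem for the coordinate functions and applying Schauder estimates in divergence form.

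- **(H)** If $\|g-g_E\|_{C^{1/2}}\le\varepsilon$ in a chart $\mathbb B_2$, with $\varepsilon$ small, then there is a harmonic chart $\mathbb B_1$ with the same centre in which $|g-g_E|\le C\varepsilon$.

In harmonic coordinates,
$$g^{ab}\partial_a\partial_bg_{ij}=-2R_{ij}+Q_{ij}(g,\partial g), \tag{4.1}$$
where $Q$ is quadratic in $\partial g$. When $g$ is close to $g_E$, (2.1) turns this into
$$\partial_a(g^{ab}\partial_bg)=\partial_aF^a+G,\qquad |F|\le C|T|,\quad |G|\le C(|\partial g|^2+|T|^2). \tag{4.2}$$

**Lemma 4.1.** *There is $\varepsilon_0>0$ with the following property. Suppose that $|g-g_E|\le\varepsilon$ and $|T|\le\varepsilon$ in a harmonic chart $\mathbb B_1$, where $\varepsilon\le\varepsilon_0$. Then $\|g-g_E\|_{C^{3/4}(\mathbb B_{2/3})}\le C\varepsilon$. Moreover, for $y\in\mathbb B_{1/2}$ and $\ell\le\frac1{10}$,*
$$\int_{\mathbb B_\ell(y)}|\partial g|^2\le C\varepsilon^2\ell^{13/2},\qquad \int_{\mathbb B_\ell(y)}|\partial g-(\partial g)_{y,\ell}|^2\le C\varepsilon^2\ell^7, \tag{4.3}$$
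*where $(\cdot)_{y,\ell}$ denotes the mean over $\mathbb B_\ell(y)$.*

*Proof.* Test (4.2) with $\chi^2(g-g_E)$, where $\chi$ is a cutoff. The quadratic term is absorbed, and we get $\int_{\mathbb B_{9/10}}|\partial g|^2\le C\varepsilon^2$.

Fix $y\in\mathbb B_{3/4}$ and call the two integrals in (4.3) $J_1(\ell)$ and $J_2(\ell)$. For $r\le\frac1{10}$, let $H$ solve $g^{ab}(y)\partial_a\partial_bH=0$ in $\mathbb B_r(y)$, with $H=g$ on the boundary. Let $\omega$ be the oscillation of $g$ on this ball. The maximum principle gives $|g-H|\le C\omega$. Testing (4.2) with $g-H$ yields
$$\int_{\mathbb B_r(y)}|\partial(g-H)|^2\le C\omega J_1(r)+C\varepsilon^2r^7. \tag{4.4}$$
Since $\omega\le2\varepsilon$, interior estimates for $H$ give
$$J_1(\ell)\le C\big((\ell/r)^7+\varepsilon\big)J_1(r)+C\varepsilon^2r^7\qquad(\ell\le r).$$
The standard iteration lemma [Gi, Ch. III, Lemma 2.1] gives the first estimate in (4.3). Morrey's lemma then gives the $C^{3/4}$ bound.

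For $y\in\mathbb B_{1/2}$ we now have $\omega\le C\varepsilon r^{3/4}$, so the right side of (4.4) is at most $C\varepsilon^2r^7$. Hence $J_2(\ell)\le C(\ell/r)^9J_2(r)+C\varepsilon^2r^7$. The same iteration lemma gives the second estimate. ∎

**Proposition 4.2.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $B(x,1/\delta)$ be a relatively compact ball of a closed $G_2$-structure. If $|T|\le\delta$ on it and $D(B(x,1/\delta),g,1)\le\delta$, then $(M,g,x)$ is $\varepsilon$-flat.*

*Proof.* Fix a small universal $\varepsilon_*>0$. Let $r(y)$ be the supremum of those $r$ for which some chart $\mathbb B_r$ centred at $y$ satisfies
$$\sup|g-g_E|+r^{1/2}[g]_{1/2}\le\varepsilon_* .$$
This function has a positive lower bound on each compact set.

*Claim.* Let $(M_i,g_i,z_i)$ come from closed $G_2$-structures. Suppose there are relatively compact balls about $z_i$, with radii tending to infinity, on which $r\ge\frac12$, $\sup|T|\to0$ and $D(\cdot,g_i,1)\to0$. Then a subsequence converges to $\mathbb R^7$ in the pointed $C^{1/2}$ topology.

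By (H) and Lemma 4.1, there are harmonic charts of uniform size with uniform $C^{3/4}$ bounds. By (4.3) and the John–Nirenberg inequality, the metrics in these charts are bounded in $W^{1,p}$ for every finite $p$. The Cheeger–Gromov compactness theorem for such atlases [Pet, Ch. 11] gives a subsequence converging in $C^{1/2}$ to a complete limit $(M_\infty,g_\infty)$. The harmonic charts converge to harmonic charts.

Test (4.2) with $\chi^2(g_i-g_\infty)$. This test function tends to zero uniformly and is bounded in $W^{1,2}$. Also $F_i\to0$ uniformly, and $G_i$ is bounded in $L^1$. It follows that $g_i\to g_\infty$ strongly in $W^{1,2}_{\rm loc}$. By (2.1), $g_\infty$ therefore solves (4.1) weakly with $\mathrm{Ric}=0$. Elliptic regularity shows that it is smooth and Ricci-flat.

The log-Sobolev inequality passes to the limit, so $D(M_\infty,g_\infty,1)=0$. Ni's rigidity theorem [Ni, Theorem 1.4] states that a complete manifold with $\mathrm{Ric}\ge0$ is Euclidean if the entropy of its heat kernel is nonnegative at some time. Applying our inequality to the square root of the heat kernel at time $1$ verifies this hypothesis. This proves the claim.

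Now suppose the proposition fails along a sequence $(M_i,g_i,x_i)$ with $L_i=1/\delta_i\to\infty$. If $r\ge1$ on $B(x_i,L_i/8)$ for infinitely many $i$, the claim gives a contradiction.

Otherwise, start at a point of this ball where $r<1$. Whenever the current point $y$ has a point $y'\in B(y,L_ir(y)/16)$ with $r(y')<r(y)/2$, move to $y'$. The total distance moved is less than $L_i/8$, so the process stops. We obtain $z_i\in B(x_i,L_i/4)$ with $r_i=r(z_i)<1$ and $r\ge r_i/2$ on $B(z_i,L_ir_i/16)$.

By Corollary 3.2 with $\sigma=r_i^2$, the claim applies to $(M_i,r_i^{-2}g_i,z_i)$. Convergence to $\mathbb R^7$ contradicts the fact that $r(z_i)=1$ in the rescaled metric. ∎

## 5. Flows with locally small torsion

**Lemma 5.1.** *Consider a Laplacian flow. Suppose that at time $t$ the point $y$ is the centre of a harmonic chart as in Lemma 4.1. Suppose also that $|\mathrm{Rm}|\le\ell^{-2}$ and $|T|\le\varepsilon$ on $B_t(y,\ell)\times[t-\ell^2,t]$, where $\ell\le\frac1{10}$. Then $|\mathrm{Rm}|(y,t)\le C\varepsilon/\ell$.*

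*Proof.* Dilate the flow and the coordinates by $1/\ell$. Now $|T|\le\varepsilon\ell$ and $|\mathrm{Rm}|\le1$ on a unit cylinder.

Regard (2.3) as a linear homogeneous system for $T$. By the Shi estimates, its coefficients have bounded derivatives on a smaller cylinder. Interior parabolic estimates give $|\nabla T|+|\nabla^2T|\le C\varepsilon\ell$ on $\mathbb B_{1/8}$ at the final time. By (2.1),
$$|\mathrm{Ric}|+|\nabla\mathrm{Ric}|\le C\varepsilon\ell\qquad\text{on }\mathbb B_{1/8}.$$
By (4.3) and the John–Nirenberg and Poincaré inequalities, there is an affine matrix-valued function $P$ with
$$\|g-P\|_{W^{1,28}(\mathbb B_{1/8})}\le C\varepsilon\ell,\qquad\|\partial g\|_{L^{28}(\mathbb B_{1/8})}\le C\varepsilon\ell^{3/4}.$$
In particular, the components of $\mathrm{Ric}$ have $C^{1/2}$ norm at most $C\varepsilon\ell$.

The left side of (4.1) is unchanged if the differentiated $g_{ij}$ is replaced by $g_{ij}-P_{ij}$. The right side has $L^{14}$ norm at most $C\varepsilon\ell+C\varepsilon^2\ell^{3/2}\le C\varepsilon\ell$. So on a smaller ball $\|g-P\|_{W^{2,14}}\le C\varepsilon\ell$, and hence $\|\partial g\|_{C^{1/2}}\le C\varepsilon\ell^{3/4}$.

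The right side of (4.1) therefore has $C^{1/2}$ norm at most $C\varepsilon\ell$. Schauder estimates give $|\partial^2g(0)|\le C\varepsilon\ell$. Thus $|\mathrm{Rm}|\le C\varepsilon\ell$ at the centre, and scaling back proves the lemma. ∎

**Proposition 5.2.** *For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. Let $\varphi(t)$, $0\le t\le S\le\frac12$, be a Laplacian flow. Suppose the balls $B_t(x,1/\delta)$ lie in a compact set, $|T|\le\delta$ on them, and $D(B_0(x,1/\delta),g(0),1)\le\delta$. Then for $0<t\le S$, the slice $(M,g(t),x)$ is $\varepsilon$-flat and $|\mathrm{Rm}|\le\varepsilon/\sqrt t$ on $B_t(x,1/\varepsilon)$.*

*Proof.* Choose a small $\varepsilon'\ll\varepsilon$, and then $\delta\ll\varepsilon'$. Let $t_*\in(0,S]$ be maximal such that $|\mathrm{Rm}|\le1/t$ on $B_t(x,\sqrt t)$ for $0<t\le t_*$.

By (D1) there is a universal $C_0$ such that $\square(d+C_0\sqrt t)\ge0$ where $\sqrt t<d<1/\delta$ and $t\le t_*$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[\frac32,\infty)$. Then
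$$h=\chi\big(2\delta(d+C_0\sqrt t)\big)$$
satisfies the hypotheses of Lemma 3.1 with $\eta=C\delta$. So for each $t\le t_*$ there is $\sigma\in[\frac12,2]$ with
$$D\big(B_t(x,1/(4\delta)),g(t),\sigma\big)\le C\delta .$$
By Proposition 4.2, $(M,g(t),x)$ is $\varepsilon'$-flat. Put $L=1/(4\varepsilon')$. By (H), each point of $B_t(x,L)$ is the centre of a harmonic chart $\mathbb B_1$ with $|g-g_E|\le C\varepsilon'$.

For $0<t\le t_*$ and $y\in B_t(x,L)$, put
$$\rho(y,t)=\min\{\sqrt t,\ L-d_t(x,y)\},\qquad\Theta=\sup\rho^2|\mathrm{Rm}|<\infty .$$
Fix such a point $(y,t)$ and write $\rho=\rho(y,t)$. Let $\ell=c\rho/\sqrt{1+\Theta}$, where $c$ is a small universal constant.

For $t'\in[t-\ell^2,t]$, we have $\rho(\cdot,t')\ge\rho/2$ on $B_{t'}(x,d_t(x,y)+\rho/2)$. Hence $|\mathrm{Rm}|\le\ell^{-2}$ there. By (D2) and continuity backwards in time, each $z\in B_t(y,\ell)$ satisfies
$$d_{t'}(x,z)\le d_t(x,y)+C\ell<d_t(x,y)+\rho/2 .$$
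So Lemma 5.1 applies and gives
$$|\mathrm{Rm}|(y,t)\le C\varepsilon'\sqrt{1+\Theta}\,/\rho(y,t).$$
Since $\rho\le1$, this implies $\Theta\le C\varepsilon'\sqrt{1+\Theta}$, and so $\Theta\le1$. Thus $|\mathrm{Rm}|\le C\varepsilon'/\sqrt t$ on $B_t(x,L-1)$ for $t\le t_*$. This strictly improves the condition defining $t_*$, so $t_*=S$. ∎

## 6. Proof of Theorem A

It remains to pass from $|T|^2\le K/t$ to a uniform bound.

**Proposition 6.1.** *There is a universal $\delta_2>0$, and for each $K\ge1$ there is $\theta>0$, with the following property. Let $\varphi(t)$, $0\le t\le S$, be a Laplacian flow. Suppose the balls $B_t(x,10)$ lie in a compact set and $t|T|^2\le K$ on them. Suppose that at time $0$ we have $|g-g_E|\le\delta_2$ and $|T|\le\delta_2$ in a chart $\mathbb B_3$ centred at $x$. Then $|T|\le1$ on $B_t(x,\frac12)$ for $t\le\min\{S,\theta\}$.*

*Proof.* Fix a small universal $\varepsilon_1$, and let $\delta_1$ be the corresponding constant of Proposition 5.2. Choose $\delta_2\ll\delta_1$ and put $\gamma=\delta_1^2/(24K)$. Finally choose $\theta$ small in terms of these constants and $K$.

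Work in the given chart. Put $\rho(y)=2-|y|$ and
$$\mathcal D=\{(y,t):|y|\le2,\ 0\le t\le\min(S,\theta\rho(y)^2)\}.$$
It suffices to show that on $\mathcal D$
$$\rho|T|<1,\qquad\tfrac14g_E<g(t)<4g_E. \tag{6.1}$$
Suppose not. As $\mathcal D$ is compact, there is a point $(y,t_*)\in\mathcal D$ where (6.1) fails with $t_*$ minimal. Then $0<t_*\le\theta\rho_*^2$, where $\rho_*=\rho(y)$.

For $j=1,2,3$, let $U_j$ be the closed Euclidean ball of radius $j\gamma\rho_*$ about $y$. Put $t_1=(1-3\gamma)^2t_*$. Then $t_1\ge t_*/2$ and $t_*-t_1\le6\gamma t_*$.

**The interval $[0,t_1]$.** We have $U_3\times[0,t_1]\subset\mathcal D$. So (6.1) holds there, and $|T|\le2/\rho_*$.

Put $r_1=\delta_1\gamma\rho_*/2$. For $z\in U_2$ and $t\le t_1$ we have $B_t(z,r_1/\delta_1)\subset U_3$. Also $t_1\le r_1^2/2$ for small $\theta$. By (2.4), Proposition 5.2 applies at $z$ at scale $r_1$. It gives
$$\int_0^{t_1}\max_{U_2}|\mathrm{Rm}|\,dt\le\frac{2\sqrt{t_1}}{r_1}\le\frac{4\sqrt\theta}{\delta_1\gamma}\le\delta_2 .$$
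By (2.2), $|g-g_E|\le C\delta_2$ on $U_2\times[0,t_1]$.

**The interval $[t_1,t_*]$.** Put $r_2=\sqrt{12\gamma t_*}$. Then $t_*-t_1\le r_2^2/2$. During this interval,
$$r_2^2|T|^2\le24\gamma K=\delta_1^2\qquad\text{on }B_t(x,10).$$
For small $\theta$ we have $r_2/\delta_1\le\gamma\rho_*/2$. So for $z\in U_1$ the ball $B_{t_1}(z,r_2/\delta_1)$ lies in $U_2$. By (2.4), its defect at every scale is at most $C\delta_2\le\delta_1$.

The segment from $0$ to $y$ lies in $\mathcal D$ for all $t\le t_*$, so $d_t(x,y)\le4$. As long as $g\le4g_E$ on $U_1$, we therefore have $B_t(z,r_2/\delta_1)\subset B_t(x,10)$. For such times Proposition 5.2, started at time $t_1$ at scale $r_2$, gives
$$|\mathrm{Rm}|(z,t)\le\frac{\varepsilon_1}{r_2\sqrt{t-t_1}}\qquad(z\in U_1).$$
The time integral of the right side is at most $2\varepsilon_1$. Hence $\frac12g_E\le g\le2g_E$ on $U_1$, and by continuity these estimates hold up to $t_*$. In particular, the metric inequalities in (6.1) hold at $(y,t_*)$.

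**The torsion at $(y,t_*)$.** Put $k(t)=\max_{U_1}|\mathrm{Rm}|(\cdot,t)$. We have shown that $\int_0^{t_*}k\le1$. Also $|T|^2\le2K/t_*$ on $U_1\times[0,t_*]$; on the first interval this follows from $4/\rho_*^2\le4\theta/t_*$.

Let $d=d_t(y,\cdot)$ and $b=\gamma\rho_*/2$, so that $\{d\le b\}\subset U_1$. On this set, Laplacian comparison and (2.2) give $\square d^2\ge-14-Ckd^2$ in the barrier sense. Hence $\phi=d^2+18t$ satisfies
$$\square\phi^2\ge8\phi-8d^2-Ck\phi^2\ge-Ck\phi^2 .$$
By (2.3) and the maximum principle on $\{d\le b\}$,
$$|T|^2\le e^{C\int_0^tk}\Big(\delta_2^2+\frac{2K}{t_*}\,\frac{\phi^2}{b^4}\Big).$$
At $(y,t_*)$ this gives $\rho_*^2|T|^2\le C(\delta_2^2+K\theta\gamma^{-4})<1$. So (6.1) holds at $(y,t_*)$, a contradiction. ∎

**Proof of Theorem A.** Rescale so that $r=1$. Choose $\varepsilon'\ll\varepsilon$, and let $\delta'$ be the corresponding constant of Proposition 5.2. Put $L=\max\{4/\delta',\theta(K)^{-1/2}\}$.

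By (1), (2) and Proposition 4.2, the initial slice is as flat as we wish at $x$ once $\delta$ is small. So Proposition 6.1 applies at scale $L$. It gives $|T|\le1/L$ on $B_t(x,L/2)$ for all $t\le S$.

By (2.4), Proposition 5.2 now applies at scale $2$. Thus each slice is $\varepsilon'$-flat at $x$, and $|\mathrm{Rm}|\le\varepsilon'/\sqrt t$ on $B_t(x,1/\varepsilon')$. This gives the torsion, curvature and volume estimates.

Integrate (2.2) in time. A continuity argument gives
$$B_t(x,1/(4\varepsilon'))\subset B_0(x,1/(2\varepsilon'))\subset B_t(x,1/\varepsilon'),$$
with $|\varphi(t)-\varphi(0)|\le C\varepsilon'\sqrt t$ on the middle ball.

Finally, $|\mathrm{Rm}|\le\varepsilon'/t$ and volumes are almost Euclidean. The injectivity radius estimate of [CGT] gives $\mathrm{inj}\ge C^{-1}\sqrt{t/\varepsilon'}\ge\sqrt t/\varepsilon$ on $B_t(x,1/\varepsilon)$. ∎

**Proof of Corollary C.** The flow exists for a short time [BX], and initially $t|T|^2\le1$. As long as this bound holds on $M$ and $t\le r^2$, Theorem A with $K=1$ applies at every point. It gives $t|T|^2\le\varepsilon^2<1$ and $|\mathrm{Rm}|\le\varepsilon/(r\sqrt t)$. By continuity and the extension criterion of [LW], the flow and these estimates persist on $[0,r^2]$. ∎

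## 7. The counterexample and the sharpness of the rate

### 7.1 Reduction to a scalar equation

Let $\Sigma$ be a closed oriented hyperbolic 4-manifold. The frame bundle of $\Lambda^2_+\Sigma$ carries connection forms $a_i$ and the tautological 2-forms
$$\Omega_1=e^{12}+e^{34},\qquad \Omega_2=e^{13}+e^{42},\qquad \Omega_3=e^{14}+e^{23}.$$
For sectional curvature $-1$ and cyclic $(i,j,k)$, the structure equations are
$$d\Omega_i=-a_j\wedge\Omega_k+a_k\wedge\Omega_j,\qquad da_i+a_j\wedge a_k=\Omega_i .$$
The forms
$$\omega_h=\Omega_1,\qquad\omega_v=a_3\wedge a_2,\qquad\alpha+\mathrm i\beta=(a_3+\mathrm ia_2)\wedge(\Omega_2+\mathrm i\Omega_3)$$
descend to the twistor space $Z$, the sphere bundle of $\Lambda^2_+\Sigma$. They define an $SU(3)$-structure, and they satisfy
$$d\omega_h=\alpha=-d\omega_v,\qquad d\beta=2\omega_h^2-2\omega_h\wedge\omega_v .$$

Let $M=S^1\times Z$, with a periodic coordinate $q$ of any period. For a periodic function $F(q)>0$ with $\zeta:=1+F_q>0$, put
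$$W=(F/\zeta)^{1/3},\qquad X=W^2,\qquad Y=F/W,\qquad d\varrho=dq/X .$$
Then $Y=X\zeta$ and $XY^2=F^2$. Therefore
$$\varphi_F=dq\wedge(\omega_h+\omega_v)+d(F\omega_h)=d\varrho\wedge(Y\omega_h+X\omega_v)+F\alpha$$
is a closed $G_2$-structure. Its dual form is $\psi=\frac12(Y\omega_h+X\omega_v)^2-F\,d\varrho\wedge\beta$, and
$$d\psi=d\varrho\wedge\big[(YY_\varrho+2F)\,\omega_h^2+((XY)_\varrho-2F)\,\omega_h\wedge\omega_v\big].$$

The torsion form $\tau=-2T$ is determined by $d\psi=\tau\wedge\varphi$, and $\Delta_\varphi\varphi=d\tau$ [Br]. We find
$$\tau=\sigma(Y\omega_h-2X\omega_v),\qquad\sigma=\frac{Y_\varrho}Y+\frac{2X}F=-\frac{(XY)_\varrho}{XY}+\frac{2Y}F,\qquad|T|^2=3\sigma^2 .$$
The two expressions for $\sigma$ agree because $XY^2=F^2$ and $F_\varrho=Y-X$. Adding twice the first to the second gives
$$3\sigma Y=N[F]:=W^4F_{qq}+4W+2W\zeta=3W(1+\zeta)-3FW_q. \tag{7.1}$$

For the vector field $\xi=2\sigma\partial_\varrho=2\sigma X\partial_q$, we have $\tau+\xi\lrcorner\varphi_F=3\sigma Y\omega_h$. So every solution of the parabolic equation
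$$F_t=N[F] \tag{7.2}$$
satisfies $\partial_t\varphi_F=\Delta\varphi_F+\mathcal L_\xi\varphi_F$. Pulling back by the flow of $-\xi$ gives a Laplacian flow. A fixed point of $M$ for this Laplacian flow corresponds to a path $q(t)$ along which
$$\dot q=-2\sigma X,\qquad\frac{dF}{dt}=\sigma(Y+2X),\qquad\frac d{dt}(q+F)=\sigma Y. \tag{7.3}$$

Differentiating (7.2) in $q$, and using $\zeta=F/W^3$, gives
$$W_t=W^4W_{qq}+\frac{2W^4F_q}{F}W_q+\frac{2W^2}F. \tag{7.4}$$

### 7.2 Proof of Theorem B

**The profile.** Let $c$ be a large parameter. Let $f:\mathbb R\to\mathbb R$ solve
$$f'=\frac{f^4}{(1+c(f-1))^3}-1,\qquad f(0)=1+\frac1c .$$
As a function of $f\ge1$, the right side vanishes at $1$, decreases on $[1,4-4/c]$, and then increases to infinity. So it has exactly one further zero $f_*$, and $f_*\le c^3$. Hence $f$ decreases from $f_*$ to $1$, and $f',f''\to0$ at $\pm\infty$.

For this profile $0<\zeta<1$ and $W=c-(c-1)/f\in[1,c]$. The last expression in (7.1) gives
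$$N[f]=6W\zeta-3cf' .$$

We need two elementary bounds, valid for large $c$. For $q\ge0$ put $u=c(f-1)\in(0,1]$. Then $f'\le(1+u)^{-2}-1\le-u/2$. Integrating this and differentiating the ODE gives
$$|\partial_q^k(f-1)|\le C_kc^{k-1}e^{-cq/2}\qquad(q\ge0,\ k\ge0). \tag{7.5}$$
For $q\le0$ we have $f'\le-\frac12$ as long as $f\le2$. Hence
$$f(q)\ge1+|q|/2\qquad(-1\le q\le0). \tag{7.6}$$

**Periodic initial data.** Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put
$$F_0(q)=f(q)+\chi(q/Q)\,(f_*-f(q))\qquad(|q|\le3Q),$$
and extend with period $6Q$. Then $1\le F_0\le c^3$.

Fix $c$ and let $Q\to\infty$. On $Q\le|q|\le3Q$, both $F_0'$ and $F_0''$ tend to zero uniformly. So there $W=F_0^{1/3}+o(1)$ and $N[F_0]=6F_0^{1/3}+o(1)$. We can therefore fix $Q\ge1$ so that everywhere
$$1+F_0'>0,\qquad \tfrac12\le W\le2c,\qquad0<N[F_0]\le9c,\qquad N[F_0]+3cF_0'>0 .$$

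**Existence.** Let $F$ solve (7.2) with initial value $F_0$. The functions $F_t$ and $F_t+3cF_q$ solve the linearized equation, so they stay positive. Thus
$$\sigma>0,\qquad F_t\ge3c(1-\zeta),\qquad F(q,t)\ge F_0(q-3ct)\ge1. \tag{7.7}$$
For a constant $e\in[0,1]$, the first expression for $N$ in (7.1) gives
$$N[F_0+e]\le(1+e/F_0)^{4/3}N[F_0]\le30c .$$
By comparison,
$$F\le F_0+30ct\qquad(t\le1/(30c)). \tag{7.8}$$
The maximum principle for (7.4) gives $\frac12\le W\le4c$ on the same time interval. So $(F,F_q)$ stays in a compact subset of the region where (7.2) is parabolic. By standard quasilinear theory, the solution is smooth on $[0,1/(30c)]$.

**The front arrives.** Put
$$q_0=c^{-1/2},\qquad s_1=\frac{q_0}{300c},\qquad s_2=\frac{q_0}c .$$
Let $x_c$ be any point with $q=q_0$. Follow its path $q(t)$, lifted to $\mathbb R$, and write $\Phi(t)=F(q(t),t)$. By (7.3) and $\sigma>0$, the function $\Phi$ is increasing, and
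$$q(t)\le q_0,\qquad q(t)+\Phi(t)\ge1+q_0. \tag{7.9}$$

At time $s_1$, (7.8) and (7.9) give
$$q(s_1)+F_0(q(s_1))\ge1+\tfrac9{10}q_0>F_0(0).$$
Since $q+F_0(q)$ is increasing in $q$, it follows that $q(s_1)>0$. Hence
$$\Phi(s_1)\le1+\frac1c+\frac{q_0}{10}\le1+\frac{q_0}5 .$$

At time $s_2$ we have $\Phi(s_2)\ge1+q_0$. If $q(s_2)\le0$, this follows from (7.9). Otherwise $q(s_2)-3cs_2\in[-3q_0,-2q_0]$, and it follows from (7.6) and (7.7).

By the mean value theorem, there is $t_c\in[s_1,s_2]$ at which
$$\Phi\le1+q_0\le2,\qquad\dot\Phi=\sigma(Y+2X)\ge\tfrac45c .$$
At this point $Y=F/W\le4$. There are two cases.

- If $\zeta\ge\frac12$, then $X=(F/\zeta)^{2/3}\le3$, and so $\sigma\ge c/13$.
- If $\zeta\le\frac12$, then $3\sigma Y=F_t\ge\frac32c$ by (7.7), and so $\sigma\ge c/8$.

In both cases
$$t_c|T|^2(x_c,t_c)\ge3s_1(c/13)^2\ge C^{-1}\sqrt c. \tag{7.10}$$

**Rescaling.** By (7.5), $F_0-1$ and all its derivatives tend to zero on $[q_0/2,3q_0/2]$ as $c\to\infty$. The choice $F\equiv1$ gives a fixed translation-invariant $G_2$-structure on $\mathbb R\times Z$.

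Multiply lengths by $c^{5/8}$ and times by $c^{5/4}$. Since $c^{5/8}q_0\to\infty$, the rescaled initial data, based at $x_c$, converge smoothly to flat $\mathbb R^7$. The rescaled flows exist up to time $c^{1/4}/30\to\infty$. The rescaled time $t_c$ is at most $c^{-1/4}\to0$. The left side of (7.10) is scale invariant. This proves Theorem B. ∎

### 7.3 The exponent $1/2$ is optimal

**Proposition 7.1.** *For every $\delta>0$ there are $r,c_0>0$ and a sequence of Laplacian flows on $M\times[0,S_i]$, with $S_i\to0$, such that hypotheses (1)–(3) hold at every point with $K=1$, and $\max_M|\mathrm{Rm}|(\cdot,S_i)\ge c_0S_i^{-1/2}$.*

*Proof.* Take period $2\pi$, and put $\ell=1/i$, $S_i=\ell^2$ and $F_0=1+\ell^2\sin(q/\ell)$. Write $F(q,t)=1+\ell^2u(p,s)$, with $p=q/\ell$ and $s=t/\ell^2$. Then (7.2) becomes
$$u_s=W^4u_{pp}+4W+2W\zeta,\qquad\zeta=1+\ell u_p,\qquad W^3=(1+\ell^2u)/\zeta .$$
At $\ell=0$ this is $u_s=u_{pp}+6$. By smooth dependence on $\ell$, the solution exists on $[0,1]$ for large $i$ and converges smoothly to $6s+e^{-s}\sin p$. Therefore
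$$\sigma=\frac{u_s}{3Y}\longrightarrow2-\tfrac13e^{-s}\sin p$$
smoothly in $(p,s)$.

In particular the torsion is uniformly bounded, so (3) holds for large $i$. The initial metrics converge uniformly to a fixed smooth metric. By (2.4), hypotheses (1) and (2) hold for a fixed small $r$ and all large $i$.

At $q=0$ and $t=S_i$ we have $|\nabla|T||\ge(C\ell)^{-1}$. Since $|\nabla T|\le C|\mathrm{Rm}|$, the claim follows. ∎
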